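\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prob}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand\ctr{\sim_{tr}}
\newcommand\con{\sim_{c}}
\newcommand\cp{\sim_{p}}
\newcommand\co{\sim_{o}}
\newcommand\al{\alpha}
\newcommand\bt{\beta}
\newcommand\pp{\mathbb{P}}
\newcommand\mi{\mathcal{I}}
\DeclareMathOperator\Epi{Epi}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ima{im}
\DeclareMathOperator\spa{span}
\DeclareMathOperator\sh{sh}

\title{Short Proofs of Two Conjugacy Theorems for Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ara\'ujo, Kinyon, Konieczny and Malheiro classified the $c$-conjugacy classes of
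the symmetric inverse semigroup on a countable set. They also gave six equivalent
descriptions of trace conjugacy, which determine its place among the other notions
of conjugacy. We derive each theorem from one short argument. For the first, a greedy
matching replaces the case analysis and, at no extra cost, classifies the classes
on sets of every cardinality. For the second, the calculus of pseudo-inverses is
replaced by the fact that a homomorphic image of a group is a group.

\smallskip
\noindent\emph{$2020$ Mathematics Subject Classification\/}. 20M10, 20M18, 20M20.
\end{abstract}

\section{Introduction and preliminaries}\label{sint}

Conjugacy in a group can be defined in several ways that make no mention of inverses,
and in a semigroup these definitions lead to different relations. Four such relations
were compared by Ara\'ujo, Kinyon, Konieczny and Malheiro \cite{AKKM}. Their paper
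does not single out one main theorem, but it has two central characterizations:
that of $c$-conjugacy in symmetric inverse semigroups \cite[Thm.~2.14]{AKKM},
and that of trace conjugacy \cite[Thm.~4.5]{AKKM}. We give simpler proofs of both,
at full strength.

We begin with the definitions. Let $S$ be a semigroup, and let $S^1$ be $S$ with an
identity adjoined if it has none. For $a,b\in S$, put
\begin{align*}
a\cp b&\iff \exists_{u,v\in S^1}\ a=uv\text{ and }b=vu,\\
a\co b&\iff \exists_{g,h\in S^1}\ ag=gb\text{ and }bh=ha.
\end{align*}
The first relation comes from the theory of free semigroups \cite{La}, and we write
$\cp^*$ for its transitive closure. The second is due to Otto \cite{Ot}.

A zero makes $\co$ universal. For this reason, Ara\'ujo, Konieczny and Malheiro
\cite{AKM} restricted the conjugators as follows. In a semigroup with zero, let
$\pp(0)=\{0\}$, and for $a\ne0$ let
\[
\pp(a)=\{g\in S: mag\ne0\text{ whenever }m\in S^1\text{ and }ma\ne0\}.
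\]
In a semigroup without zero, let $\pp(a)=S$. With $\pp^1(a)=\pp(a)\cup\{1\}$,
their \emph{$c$-conjugacy} is
\[
a\con b\iff\exists_{g\in\pp^1(a)}\,\exists_{h\in\pp^1(b)}\ ag=gb\text{ and }bh=ha.
\]

The fourth relation is defined on the set $\Epi(S)$ of \emph{epigroup elements},
those $a\in S$ for which some power $a^n$, $n\ge1$, lies in a subgroup of $S$.
Its definition rests on two standard facts (see \cite[\S2]{Sh} or
\cite[Lem.~1 and Cor.~1]{Ku}). First, the identity $e$ of that subgroup depends only
on $a$; it is denoted by $a^\omega$. Second, $ae=ea$, and this element belongs to the
maximal subgroup $H_e$ with identity $e$. We write $a''=ae$, and we write $a'$ for the
inverse of $a''$ in $H_e$, called the \emph{pseudo-inverse} of $a$. Thus
\[
aa'=a'a=a^\omega,\qquad (a'')^\omega=a^\omega,\qquad (a'')''=a''.
\]
An element that itself lies in a subgroup is \emph{completely regular}; it satisfies
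$a''=a$. For $a,b\in\Epi(S)$, \emph{trace conjugacy} is given by
\begin{equation}\label{etr}
a\ctr b\iff\exists_{g,h\in S^1}\ ghg=g,\ hgh=h,\ ha''g=b'',\ gh=a^\omega,\ hg=b^\omega.
\end{equation}
This relation originates in the character theory of finite monoids \cite{St}.

In \S\ref{ssym}, we treat $\con$ in the symmetric inverse semigroup $\mi(X)$.
The proof in \cite{AKKM} assumes that $X$ is countable. It checks the invariants
one by one, and then builds conjugators in four cases, according to which families of
rays are finite, with subcases for the lengths of the chains. We use a single family
of invariants and a single construction. Countability is not needed, so we also obtain
an answer to the part of \cite[Problem~6.1]{AKKM} that concerns $\con$. Jack \cite{Ja}
has answered several other problems from that list, but we know of no earlier solution
of this one, and of no second proof of the countable case.

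In \S\ref{sepi}, we treat $\ctr$. The proof in \cite{AKKM} uses the identity
$(xy)'x=x(yx)'$, a lemma on the equivalence of eight equations, and a normalization of
the conjugators. Kudryavtseva's earlier proof for completely regular elements
\cite[Thm.~1]{Ku} uses the structure of $\mathcal D$-classes. The later paper
\cite{ABKKMM} quotes the characterization from \cite{AKKM}. We need none of these tools.
One lemma yields the characterization and the inclusions
${\cp}\subseteq{\cp^*}\subseteq{\ctr}\subseteq{\co}$.

In \S\ref{spro}, we record a question that we leave open. Apart from the two facts
used above to define $a^\omega$ and $a'$, and elementary cardinal arithmetic with
the axiom of choice, our proofs rely on no earlier results.

\section{Conjugacy in symmetric inverse semigroups}\label{ssym}

Let $X$ be a non-empty set, and let $\mi(X)$ be the monoid of injective partial maps
on $X$, acting on the right. Its zero is the empty map.

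We view $\al\in\mi(X)$ as the digraph with vertex set
$\spa(\al)=\dom(\al)\cup\ima(\al)$ and arcs $x\to x\al$. Every vertex lies on an arc,
at most one arc enters it, and at most one arc leaves it. Following the arcs forwards
and backwards from a vertex, we see that each connected component $C$ has one of the
following \emph{shapes}, denoted by $\sh(C)$:
\[
\begin{array}{lll}
\delta_k & \text{cycle of length }k\ge1 & x_0\to\cdots\to x_{k-1}\to x_0,\\
\upsilon & \text{right ray} & x_0\to x_1\to x_2\to\cdots,\\
\omega & \text{double ray} & \cdots\to x_{-1}\to x_0\to x_1\to\cdots,\\
\theta_k & \text{chain of length }k\ge1 & x_k\to\cdots\to x_1\to x_0,\\
\lambda & \text{left ray} & \cdots\to x_2\to x_1\to x_0.
\end{array}
\]
This is the cycle-chain-ray decomposition of \cite{Ko}. As in \cite{AKKM}, the sets
of components of $\al$ with these shapes are denoted by $\Delta^k_\al$, $\Upsilon_\al$,
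$\Omega_\al$, $\Theta^k_\al$ and $\Lambda_\al$, respectively.

\begin{defi}\label{dord}
Partially order the shapes by
\[
\upsilon<\omega,\qquad \theta_1<\theta_2<\theta_3<\cdots<\lambda,
\]
with no other strict comparisons. The shapes then fall into well-ordered
\emph{blocks}: the two displayed, and the singletons $\{\delta_k\}$.
For a shape $t$, let $N_t(\al)$ be the cardinality of the set of components $C$ of
$\al$ with $\sh(C)\ge t$.
\end{defi}

A \emph{tail} of a component is a non-empty set of its vertices that is closed under
following arcs forwards, taken with the induced arcs. Two facts can be read off the
list of shapes.
\begin{enumerate}[label=(\alph*)]
\item Any two tails of the same component meet.
\item A component $C$ is isomorphic to a tail of a component $D$ if and only if
$\sh(C)\le\sh(D)$.
\end{enumerate}
If $A$ and $B$ are sets of components, a \emph{matching} of $A$ into $B$ is an injection
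$f:A\to B$ such that $\sh(C)\le\sh(Cf)$ for all $C\in A$.

Our first lemma unpacks the definition of $\con$. This reduction is due to
\cite[\S3]{AKM} and \cite[Props.~2.8 and 2.10]{AKKM}; we prove it directly.

\begin{lemma}\label{lred}
Let $\al,\bt\in\mi(X)$. There is $\phi\in\pp^1(\al)$ with $\al\phi=\phi\bt$ if and only
if there is a matching of the components of $\al$ into those of $\bt$.
\end{lemma}
\begin{proof}
For $\al=0$ both statements hold, with empty maps. Let $\al\ne0$. Then
$\phi\in\pp^1(\al)$ if and only if $\ima(\al)\subseteq\dom(\phi)$. Indeed, the inclusion
gives $\dom(m\al\phi)=\dom(m\al)$ for all $m$; for the converse, let $m$ range over the
identity maps of the singletons in $\dom(\al)$.

Suppose that $\ima(\al)\subseteq\dom(\phi)$ and $\al\phi=\phi\bt$. Then
$\dom(\al)=\dom(\al\phi)=\dom(\phi\bt)$, so $\phi$ is defined on all of $\spa(\al)$.
For $x\in\spa(\al)$, the equation $x\al\phi=x\phi\bt$ says that an arc leaves $x$ exactly
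when an arc leaves $x\phi$, and that $\phi$ carries the one to the other. Being injective,
$\phi$ therefore maps each component $C$ of $\al$ isomorphically onto a tail of a
component $Cf$ of $\bt$. These tails are pairwise disjoint, so $f$ is injective by (a).
It is a matching by (b).

Conversely, given a matching $f$, use (b) to map each $C$ isomorphically onto a tail
of $Cf$. The union $\phi$ of these maps is injective and has domain $\spa(\al)$, so
$\phi\in\pp^1(\al)$. The partial maps $\al\phi$ and $\phi\bt$ agree on $\spa(\al)$, since
tails are closed under following arcs, and both are undefined elsewhere.
\end{proof}

The next lemma is a statement of the type of Hall's marriage theorem \cite{Ha}, for nested
sets. It is proved by the familiar greedy rule of serving first those with the fewest
choices. For a set $A$ of components, write $A_t=\{C\in A:\sh(C)\ge t\}$.

\begin{lemma}\label{lmat}
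There is a matching of $A$ into $B$ if and only if $|A_t|\le|B_t|$ for every shape $t$.
\end{lemma}
\begin{proof}
A matching maps $A_t$ injectively into $B_t$. For the converse, we may treat each block
separately, and so assume that the shapes are well-ordered. We use induction on the
cardinal $\kappa=|A|$, the case $\kappa=0$ being trivial.

Let $A'=A_s$, where $s$ is the least shape with $|A_s|<\kappa$, and let $A'=\emptyset$ if
there is no such shape. The hypothesis passes to subsets of $A$, so by induction there is
a matching of $A'$ into $B$. Enumerate $A\setminus A'$ by the least possible ordinal, and
extend the matching one component at a time. When a component $C$ is reached, fewer than
$\kappa$ elements of $B$ are in use. (For finite $\kappa$, this is because $C$ is still
unmatched. For infinite $\kappa$, a union of two sets of size less than $\kappa$ has size
less than $\kappa$.) Since $C\notin A'$, its shape $t$ satisfies $|B_t|\ge|A_t|=\kappa$.
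Hence $C$ can be sent to an unused element of $B_t$.
\end{proof}

\begin{theorem}\label{tall}
Let $X$ be any non-empty set and let $\al,\bt\in\mi(X)$. Then $\al\con\bt$ if and only if
$N_t(\al)=N_t(\bt)$ for every shape $t$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lred} and~\ref{lmat} to $(\al,\bt)$ and to $(\bt,\al)$.
\end{proof}

For the semigroup of everywhere defined injections, where chains and left rays do not
occur, the corresponding criterion is \cite[Thm.~7.6]{AKM}.

It remains to put Theorem~\ref{tall} into the notation of \cite{AKKM}. Let $X$ be
countable, and agree that $\sup\emptyset=0$. Put
$k_\al=\sup\{k:\Theta^k_\al\ne\emptyset\}$, with the value $\aleph_0$ if this set is
unbounded. When $k_\al$ is a positive integer, put
$m_\al=\sup\{k:|\Theta^k_\al|=\aleph_0\}$.

\begin{theorem}[{\cite[Thm.~2.14]{AKKM}}]\label{tcount}
For a countable set $X$, elements $\al,\bt\in\mi(X)$ are $c$-conjugate if and only if
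all of the following hold:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|\Delta^k_\al|=|\Delta^k_\bt|$ for all $k\ge1$, $|\Omega_\al|=|\Omega_\bt|$, and
$|\Lambda_\al|=|\Lambda_\bt|$;
\item if $\Omega_\al$ is finite, then $|\Upsilon_\al|=|\Upsilon_\bt|$;
\item if $\Lambda_\al$ is finite, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k_\al=k_\bt$, and
\item if $0<k_\al<\aleph_0$, then $m_\al=m_\bt$ and $|\Theta^k_\al|=|\Theta^k_\bt|$ for
$m_\al<k\le k_\al$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
The equalities $N_t(\al)=N_t(\bt)$ for $t=\delta_k,\omega,\lambda$ make up condition (1).
The other invariants are
\[
N_\upsilon(\al)=|\Omega_\al|+|\Upsilon_\al|,\qquad
N_{\theta_k}(\al)=|\Lambda_\al|+s_k(\al),\quad\text{where }
s_k(\al)=\sum_{j\ge k}|\Theta^j_\al|.
\]
For countable cardinals, $c+x=c+y$ holds exactly when $c$ is infinite or $x=y$.
So, given (1), the equality for $\upsilon$ is condition (2), and the equalities for the
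$\theta_k$ say that if $\Lambda_\al$ is finite, then $s_k(\al)=s_k(\bt)$ for all $k$.

This is condition (3), because the sequence $s_k=s_k(\al)$ and the data compared in (i)
and (ii) determine each other. Indeed, $k_\al=\sup\{k:s_k\ne0\}$. If $k_\al$ is $0$ or
$\aleph_0$, then $s_k=k_\al$ for all $k$. Otherwise $s_k=\aleph_0$ exactly for
$k\le m_\al$, while for $k>m_\al$ we have $s_k=\sum_{k\le j\le k_\al}|\Theta^j_\al|$ and
$|\Theta^k_\al|=s_k-s_{k+1}$.
\end{proof}

\begin{rem}
Conditions (1)--(3) do not suffice for uncountable $X$. Let $\bt$ consist of $\aleph_0$
double rays, and let $\al$ consist of these together with $\aleph_1$ right rays.
Then (1)--(3) hold, but $N_\upsilon(\al)=\aleph_1$ and $N_\upsilon(\bt)=\aleph_0$.
\end{rem}

\section{Conjugacy of epigroup elements}\label{sepi}

This section rests on the lemma below, whose ingredients have a history. Its first
assertion is \cite[Cor.~2]{Ku}. The equality $v(uv)'u=(vu)^\omega$ contained in it also
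follows from Cline's formula for Drazin inverses \cite{Cl}. The map $x\mapsto hxg$ in the
proof is the classical isomorphism between maximal subgroups of a $\mathcal D$-class
\cite[\S2.3]{Ho}. The saving comes from using this map at the start, to construct the
subgroup that contains a power of $vu$, so that we never calculate with $(vu)'$.

\begin{lemma}\label{lkey}
Let $S$ be a semigroup and let $u,v\in S^1$. If $a=uv$ lies in $\Epi(S)$, then so does
$b=vu$, and the elements $g=a^\omega u$ and $h=va'$ satisfy
\[
ag=gb,\quad bh=ha,\quad ghg=g,\quad hgh=h,\quad gh=a^\omega,\quad hg=b^\omega.
\]
\end{lemma}
\begin{proof}
Put $e=a^\omega$. Then $gh=eaa'=e$, so $ghg=eg=g$ and $hgh=he=h$. Since $a$ commutes with
$e$ and $a'$, we have $ag=eau=gb$ and $bh=vaa'=ha$.

As $gh=e$, the map $x\mapsto hxg$ is a homomorphism from the group $H_e$ into $S$.
Its image is thus a subgroup of $S$ with identity $heg=hg$. Choose $n$ with $a^n\in H_e$.
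The image of $a''a^n\in H_e$ is
\[
va'a''a^neu=va^nu=b^{n+1}.
\]
Hence $b\in\Epi(S)$ and $b^\omega=hg$.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.5]{AKKM}}]\label{ttr}
For epigroup elements $a$ and $b$ of a semigroup $S$, the following conditions are
equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $a\ctr b$;
\item $\exists_{g,h\in S^1}\ ha''g=b'',\ gh=a^\omega,\ hg=b^\omega$;
\item $\exists_{g,h\in S^1}\ a''g=gb'',\ gh=a^\omega,\ hg=b^\omega$;
\item $\exists_{g,h\in S^1}\ ag=gb,\ bh=ha,\ gh=a^\omega,\ hg=b^\omega$;
\item $\exists_{g,h\in S^1}\ hgh=h,\ ha''g=b'',\ gb''h=a''$;
\item $a''\cp b''$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $e=a^\omega$ and $f=b^\omega$. Suppose (6) holds. Lemma~\ref{lkey}, applied to $a''$
and $b''$, gives $g,h$ with
\[
a''g=gb'',\quad b''h=ha'',\quad ghg=g,\quad hgh=h,\quad gh=e,\quad hg=f.
\]
By the last four equations, $eg=g=gf$ and $fh=h=he$, so the first two can be read as
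$ag=gb$ and $bh=ha$. Also $ha''g=hgb''=b''$ and $gb''h=a''gh=a''$. Thus this one pair
satisfies all the equations in \eqref{etr} and in (2)--(5).

Conversely, let $g,h$ witness any one of (1)--(5). To obtain (6), it is enough to show that
\[
(a''g)h=a''\qquad\text{and}\qquad h(a''g)=b''.
\]
The first equation follows from $gh=e$ in (1)--(4), and from $a''gh=gb''hgh=gb''h=a''$
in (5). The second is given in (1), (2) and (5). In (3) we have $ha''g=hgb''=b''$, and in
(4) we have $ha''g=h(gh)ag=(hg)^2b=b''$.
\end{proof}

The consequences drawn in \cite[Thms.~4.7 and 4.8, Cor.~4.9]{AKKM} now follow quickly.
For the finite case see \cite{St}; the equality ${\cp}={\cp^*}$ in (4) is Kudryavtseva's
\cite[Thm.~1]{Ku}.

\begin{cor}\label{cinc}
In every semigroup $S$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\ctr$ is an equivalence relation on $\Epi(S)$;
\item ${\cp}\subseteq{\cp^*}\subseteq{\ctr}\subseteq{\co}$ on $\Epi(S)$;
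\item $\ctr$ is the least equivalence relation on $\Epi(S)$ that relates every $a$ to
$a''$ and relates $xy$ to $yx$ whenever $x,y\in S$ and $xy,yx\in\Epi(S)$;
\item ${\cp}={\cp^*}={\ctr}$ on the completely regular elements of $S$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1): Reflexivity and symmetry are clear from Theorem~\ref{ttr}(6). If $(g_1,h_1)$
witnesses Theorem~\ref{ttr}(4) for $a,b$, and $(g_2,h_2)$ does so for $b,c$, then
$(g_1g_2,h_2h_1)$ does so for $a,c$. Indeed, $ag_1g_2=g_1g_2c$ and $ch_2h_1=h_2h_1a$, while
$g_2h_2=b^\omega=h_1g_1$ gives
\[
g_1g_2h_2h_1=(g_1h_1)^2=a^\omega,\qquad h_2h_1g_1g_2=(h_2g_2)^2=c^\omega.
\]

For (2): By Lemma~\ref{lkey}, a sequence of $\cp$-steps that starts in $\Epi(S)$ stays
there, and each step satisfies Theorem~\ref{ttr}(4). Hence ${\cp^*}\subseteq{\ctr}$ by (1).
Theorem~\ref{ttr}(4) also shows that ${\ctr}\subseteq{\co}$.

For (3): We have $a\ctr a''$ by Theorem~\ref{ttr}(6), and $xy\ctr yx$ by (2). If $a\ctr b$,
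then $a''\cp b''$, so any equivalence with the two properties relates $a$ to $a''$, $a''$
to $b''$, and $b''$ to $b$.

For (4): Use (2) and Theorem~\ref{ttr}(6), with $a''=a$ and $b''=b$.
\end{proof}

The device of Lemma~\ref{lkey} also replaces the calculation behind
\cite[Thm.~4.17 and Cor.~4.18]{AKKM}. The \emph{variant} of $S$ at $c\in S$ is the
semigroup $(S,\circ)$ with $x\circ y=xcy$.

\begin{cor}\label{cvar}
Suppose that all elements of $S$ are completely regular. Then in any variant $(S,\circ)$,
every product is completely regular and $\cp$ is transitive.
\end{cor}
\begin{proof}
Let $z=xcy$, $d=cz$ and $e=d^\omega$, all computed in $S$. Since $xc=(xc)'(xc)^2$, we have
$z=(xc)'xd$, and so $ze=z$. The map $w\mapsto zd'w$ from $H_e$ to $(S,\circ)$ is a
homomorphism, because $czd'=e$, and it sends $d$ to $z$. Hence $z$ lies in a subgroup of
$(S,\circ)$.

We finish as in \cite[Thm.~4.15]{AKKM}. Distinct $\cp$-related elements of $(S,\circ)$ are
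products, hence completely regular, so transitivity follows from Corollary~\ref{cinc}(4).
\end{proof}

\section{Open problems}\label{spro}

Theorem~\ref{tall} settles one half of \cite[Problem~6.1]{AKKM}. The other half concerns
$\cp$, for which the countable case is treated in \cite{KM}. A $\cp$-step can lengthen a
chain as well as shorten it, so Lemma~\ref{lmat} does not apply as it stands.

\begin{prob}
For an arbitrary set $X$, describe $\cp$ in $\mi(X)$ by inequalities between numbers of
components.
\end{prob}

\end{document}
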